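\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\dev}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Integrable deformations on the torus]{Multidimensional integrable deformations on the torus: conserved quantities and a sharp solvability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casati and Zhang proved that the deformation algorithm of Lou, Hao and Jia carries Lax pairs and commuting symmetries from $1+1$ to $D+1$ dimensions. We study the flows themselves, for periodic data. For an arbitrary system we recover the conserved quantities and, in a moving frame, the Hamiltonian structures, by replacing Lebesgue measure with an invariant measure of the deformed derivative. For the deformed KdV hierarchy we show that solvability is governed by a holonomy map whose conjugacy class is conserved. In $2+1$ dimensions, all the data in a class have a solution for short positive time if and only if the holonomy has no hyperbolic attracting periodic point. In particular the flows exist and commute for every irrational rotation number, whereas a generic smooth datum has no solution for any flow in either time direction.
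\end{abstract}
\maketitle

\tableofcontents

\section{Deformation algorithm on the torus}
Lou, Hao and Jia \cite{lhj} used conservation laws to attach to a $(1+1)$-dimensional evolutionary system a system in $D$ spatial variables. They conjectured that integrability is inherited, and Casati and Zhang \cite{cz} proved this for Lax pairs and commuting symmetries. The algorithm has also been applied to the mKdV hierarchy \cite{hl}, interpreted through reciprocal transformations \cite{wlj}, and extended to the KP and NNV equations \cite{wjl}.

These integrability results are algebraic identities, and they leave two questions open. The first, raised at the end of \cite{cz}, is what replaces the conserved quantities and Hamiltonian structures that the algorithm destroys. The second is whether the deformed flows exist. We address both for periodic data.

Consider a system with $D-1$ conservation laws,
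\begin{equation}\label{eq:11}
u_t=F(u,u_x,\dots),\qquad \dev_t\rho_\alpha(u)=\dev_xJ_\alpha(u,u_x,\dots),\qquad \alpha=1,\dots,D-1,
\end{equation}
where $u$ takes values in $\R^N$. Introduce variables $y=(y^1,\dots,y^{D-1})$ and, summing over $\alpha$, set
\[
\hat L=\dev_x+\rho_\alpha\dev_{y^\alpha},\qquad \hat T=\dev_t+\bar J_\alpha\dev_{y^\alpha}.
\]
A bar means that $\dev_x^ku$ is replaced by $\hat L^ku$. The Cauchy problem for the deformed system is
\begin{equation}\label{eq:def}
\hat Tu=\bar F,\qquad u|_{t=0}=u_0\in C^\infty(\T^D,\R^N),\qquad \T^D=\R^D/\Z^D.
\end{equation}

Let $X=\dev_x+\rho_\alpha(u_0)\dev_{y^\alpha}$ be the initial value of $\hat L$. Its orbits are the graphs $y=Y(x,a)$, where $Y_x=\rho(u_0(x,Y))$ and $Y(0,a)=a$. The \emph{holonomy} of $u_0$ is the diffeomorphism $f(a)=Y(1,a)$ of $\T^{D-1}$, which we identify with its lift. It satisfies
\begin{equation}\label{eq:hol}
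Y(x+1,a)=Y(x,f(a)),\qquad Y(x,a+k)=Y(x,a)+k\quad(k\in\Z^{D-1}).
\end{equation}
A closed orbit of $X$ corresponds to a periodic point $a_0$ of $f$, of minimal period $p$. Its \emph{multipliers} are the eigenvalues of $df^p(a_0)$. We call the orbit \emph{contracting} if at least one multiplier has modulus less than $1$.

Our analytic results concern the real KdV hierarchy
\begin{equation}\label{eq:kdv}
u_t=F_n=(-1)^{n+1}\left(\dev_x^2+4u+2u_x\dev_x^{-1}\right)^nu_x,\qquad n\geq1,
\end{equation}
deformed by linear combinations $\rho_\alpha$ of $u$ and $u^2$. The currents are taken without constant term. The sign makes short waves travel to the right for every $n$. The choices $\rho=u$ and $\rho=(u,u^2)$ give the $(2+1)$- and $(3+1)$-dimensional KdV--Harry Dym hierarchies of \cite{lhj}. We say that a datum has \emph{no forward solution} if, for every $\tau>0$, \eqref{eq:def} has no solution of class $C^{8n}$ on $[0,\tau]\times\T^D$.

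For $D=2$ and $\rho=u$, let $\mathcal G$ be the group of diffeomorphisms $\Theta(x,y)=(x,y+\psi(x,y))$ with $\psi\in C^\infty(\T^2)$ and $1+\psi_y>0$. Write $\Theta_*X=\dev_x+u_0^\Theta\dev_y$. We call $\{u_0^\Theta:\Theta\in\mathcal G\}$ the \emph{holonomy class} of $u_0$. By Proposition \ref{prop:conj} below, no deformed flow leaves this class.

\subsection*{Main Theorem}
\begin{itemize}
\item[(a)] For any system \eqref{eq:11}, a time-dependent diffeomorphism of $\T^D$ transforms \eqref{eq:def} into \eqref{eq:11} with $\dev_x$ replaced by the fixed vector field $X$. Every conserved density of \eqref{eq:11} gives a conserved functional of \eqref{eq:def}. Every (bi-)Hamiltonian structure of \eqref{eq:11} gives one for the transformed equation.
\end{itemize}
Now let \eqref{eq:11} be any of the flows \eqref{eq:kdv}.
\begin{itemize}
\item[(b)] If $\sup\|df^{-k}\|$ grows at most polynomially as $k\to+\infty$, then \eqref{eq:def} has a unique smooth solution on some interval $[0,\tau]$. If $\sup\|df^{k}\|$ also grows at most polynomially, any finitely many deformed flows have a joint smooth solution for all small times.
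\item[(c)] If $X$ has a contracting closed orbit, then $u_0$ is a $C^\infty$ limit of data with no forward solution.
\item[(d)] Let $D=2$ and $\rho=u$. Every datum in the holonomy class of $u_0$ has a smooth solution on some interval $[0,\tau]$ \emph{if and only if} $X$ has no contracting closed orbit. If the rotation number of $f$ is irrational, both conclusions of (b) hold. On the other hand, the data in a residual subset of $C^\infty(\T^2)$ have no forward and no backward solution, for any $n$.
\end{itemize}

\vspace{1em}
Section \ref{sec:ham} proves (a) and Section \ref{sec:exist} proves (b). In Section \ref{sec:growth} we show that, for $D=2$, the first hypothesis of (b) holds whenever there is no contracting closed orbit. Section \ref{sec:obstr} proves (c) and (d) and gives an explicit trigonometric polynomial with no solution. Section \ref{sec:disc} discusses the scope of the results.

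\section{Conserved quantities and Hamiltonian structures}\label{sec:ham}
For a differential function $q$ and a function $U$ on $\T^D$ we write $q_X=q(U,XU,X^2U,\dots)$, and similarly for operators. The next statement is a global form of the implicit change of coordinates mentioned in \cite{cz}. The view of the $y^\alpha$ as potentials of the conservation laws appears in \cite{wlj}.

\begin{proposition}\label{prop:conj}
The formula $u(t)\circ\Psi_t=U(t)$, where
\begin{equation}\label{eq:Psi}
\Psi_t(x,y)=\Big(x,\;y+\int_0^tJ_X\,dt'\Big),
\end{equation}
is a bijection between the smooth solutions of \eqref{eq:def} and those smooth solutions of
\begin{equation}\label{eq:moving}
U_t=F_X,\qquad U|_{t=0}=u_0
\end{equation}
for which every $\Psi_t$ is a diffeomorphism. Moreover $(\Psi_t)_*X=\hat L(t)$.
\end{proposition}
\begin{proof}
Let $u$ solve \eqref{eq:def}. As in \cite{cz}, the identity $\rho_\alpha'(u)F=\dev_xJ_\alpha$ gives $\hat T\rho_\alpha=\hat L\bar J_\alpha$, that is, $[\hat T,\hat L]=0$. Let $\Psi_t$ be the flow of the time-dependent field $\bar J_\alpha\dev_{y^\alpha}$. Then $\frac{d}{dt}\Psi_t^*\hat L=\Psi_t^*[\hat T,\hat L]=0$, so $(\Psi_t)_*X=\hat L(t)$. For $U=u\circ\Psi_t$ we obtain $X^kU=(\hat L^ku)\circ\Psi_t$ and $U_t=(\hat Tu)\circ\Psi_t$. This gives \eqref{eq:moving} and \eqref{eq:Psi}.

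Conversely, let $U$ solve \eqref{eq:moving}. Since $X(J_\alpha)_X=\dev_t\rho_\alpha(U)$,
\[
X\Big(y^\alpha+\int_0^t(J_\alpha)_X\,dt'\Big)=\rho_\alpha(U).
\]
Hence $(\Psi_t)_*X$ is the operator $\hat L$ of $u=U\circ\Psi_t^{-1}$. It follows that $\dev_t\Psi_t=(0,\bar J)\circ\Psi_t$, and so $(\hat Tu)\circ\Psi_t=U_t=\bar F\circ\Psi_t$.
\end{proof}

Equation \eqref{eq:moving} says that, for every $a$, the function
\begin{equation}\label{eq:leaf}
\cU(t,x,a)=U(t,x,Y(x,a))
\end{equation}
solves the original system \eqref{eq:11} on the line.

As observed in \cite{cz}, $\hat L$ is not skew-adjoint for Lebesgue measure. It is skew-adjoint for any measure preserved by its flow. Let $\mathcal M(u)$ be the set of such probability measures on $\T^D$. It is weakly compact, and nonempty by the Krylov--Bogolyubov theorem. Averages against these measures play the role of the mean values used by Johnson and Moser for almost periodic potentials \cite{jm}.

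\begin{proposition}\label{prop:cons}
Let $h$ be a conserved density of \eqref{eq:11}, of any order, and let $u$ be a smooth solution of \eqref{eq:def}. For $\nu\in\mathcal M(u_0)$ put $\nu_t=(\Psi_t)_*\nu$. Then $\int\bar h\,d\nu_t$ is constant in time. In particular
\[
\mathcal H_h[u]=\max_{\nu\in\mathcal M(u)}\int\bar h\,d\nu
\]
is a conserved functional of $u$ alone.
\end{proposition}
\begin{proof}
If $\dev_th=\dev_xG$, then
\[
\frac{d}{dt}\int\bar h\,d\nu_t=\frac{d}{dt}\int h_X\,d\nu=\int X(G_X)\,d\nu=0.
\]
By Proposition \ref{prop:conj}, $(\Psi_t)_*$ maps $\mathcal M(u_0)$ bijectively onto $\mathcal M(u(t))$.
\end{proof}
When $u$ does not depend on $y$, $\mathcal H_h[u]$ is the usual integral $\int_0^1h\,dx$.

Fix $\nu\in\mathcal M(u_0)$, and consider functionals
\[
\mathcal F[U]=\int q(x,y,U,XU,\dots)\,d\nu,\qquad \delta\mathcal F=\sum_k(-X)^k\frac{\dev q}{\dev(X^kU)}.
\]
\begin{proposition}\label{prop:ham}
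If $P$ is a Hamiltonian differential operator not depending explicitly on $x$, then $\{\mathcal F_1,\mathcal F_2\}=\int\delta\mathcal F_1\cdot P_X\,\delta\mathcal F_2\,d\nu$ is a Lie bracket. Compatible operators give compatible brackets, and densities in involution give functionals $\int h_X\,d\nu$ in involution. If $F=P\,\delta h/\delta u$, then \eqref{eq:moving} is Hamiltonian with Hamiltonian $\int h_X\,d\nu$.
\end{proposition}
\begin{proof}
Since $\int X\varphi\,d\nu=0$ for all smooth $\varphi$, we may integrate by parts. Thus $\delta\mathcal F$ is the $L^2(\nu)$-gradient of $\mathcal F$. It is determined by $\mathcal F$ on the invariant set $\operatorname{supp}\nu$, so the bracket is well defined, and it is skew-symmetric.

In the Jacobi expression for $\mathcal F_1,\mathcal F_2,\mathcal F_3$, the terms with second variations cancel by symmetry. Up to sign, what remains is the $\nu$-integral of
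\[
\big(\xi_1\cdot P'[P\xi_2]\,\xi_3+\text{cyclic}\big)_X,\qquad \xi_i=\delta\mathcal F_i,
\]
where $P'[\eta]$ is the derivative of $P$ in the direction $\eta$. As $P$ is Hamiltonian, the expression in parentheses is a total $x$-derivative of a differential function of $u,\xi_1,\xi_2,\xi_3$ \cite[\S7.1]{ol}. The integral therefore vanishes. The other claims follow from linearity in $P$ and from $\delta\int h_X\,d\nu=(\delta h/\delta u)_X$.
\end{proof}
This proves part (a).

\section{Existence and commuting flows}\label{sec:exist}
We use three standard properties of \eqref{eq:kdv}.

(K1) We have $F_n=-\dev_xP_n$, where $P_n$ is a variational derivative and $P_n-(-1)^n\dev_x^{2n}u$ is a differential polynomial of order at most $2n-2$. The linearization of $P_n$ is symmetric, so the linearized equation has the form
\begin{equation}\label{eq:lin}
W_t=-\dev_x(SW),\qquad S=\sum_{j=0}^n(-1)^j\dev_x^j\circ a_j\circ\dev_x^j,\qquad a_n=1.
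\end{equation}
The difference of two solutions also solves an equation of this form, with the $a_j$ averaged over the segment joining them. In both cases
\begin{equation}\label{eq:coef}
|\dev_ta_j|+\sum_{i\leq n+1}|\dev_x^ia_j|\leq B',
\end{equation}
where $B'$ depends only on a bound for the $x$-derivatives of the solutions up to order $4n$.

(K2) Every datum in $H^\infty(\R)$ has a global solution in $C^\infty(\R,H^\infty(\R))$. This follows from local well-posedness in high Sobolev spaces \cite{bs,kp} and the conservation laws.

(K3) For each $s\geq0$ there is a conserved integral $\int(|\dev_x^sU|^2+q_s)\,dx$. Here $q_0=0$, and each monomial of $q_s$ has degree at least $3$, at most $2s-2$ derivatives in total and at most $s-1$ on each factor \cite{lax}. If $|U|\leq B$, the Gagliardo--Nirenberg inequality gives $|\int q_s|\leq C(B)\|U\|^2_{H^{s-1}}$. By induction on $s$, as long as $|U|\leq B$,
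\begin{equation}\label{eq:Hs}
\|U(t)\|_{H^s}\leq C_s(B)\|U(0)\|_{H^s}.
\end{equation}

The restriction of $u_0$ to an orbit is bounded but does not decay. For KdV with such data on the line, see \cite{ckv} for uniqueness and \cite{kkz,nd} for recent existence results. We claim no novelty for existence on a single orbit. What we need is smooth dependence on the orbit, and for this we give a direct construction. It rests on a weighted estimate of the kind introduced by Kato \cite{kato}.

In the next two lemmas the $a_j$ are real, have bounded derivatives of all orders on $[0,\tau]\times\R$ with $\tau\leq1$, and satisfy \eqref{eq:coef}.

\begin{lemma}\label{lem:loc}
Let $R\geq1$, and let $W$ be a smooth real solution of \eqref{eq:lin} with $|\dev_x^sW|\leq K_sR$ for all $s\geq0$. Suppose that $W(0,x)=0$ for $-R\leq x\leq\log R$. Then, for all $k$ and $m$,
\[
|\dev_x^kW(t,0)|\leq CR^{-m},
\]
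where $C$ depends only on $n,k,m,B'$ and finitely many $K_s$.
\end{lemma}
\begin{proof}
Let $\ell=\sqrt R$ and $\lambda\geq2$. The constants below may depend on $\lambda$. Put
\[
\omega=\frac{e^{x/\ell}}{1+e^{\lambda x}},\qquad \sigma=\frac{\omega}{\ell}-\omega'=\frac{\lambda e^{\lambda x}}{1+e^{\lambda x}}\,\omega.
\]
Then $0<\sigma\leq\lambda\omega$, $|\sigma'|\leq C\sigma$, $\int\omega\leq\ell+1$, and $|\omega^{(i)}|\leq C_i(\sigma+\omega/\ell)$ for $i\geq1$. Let $\varpi$ be $\omega$ or $\sigma$. On each unit interval $\varpi$ is comparable to a constant, so summing the usual interpolation inequality over these intervals gives
\begin{equation}\label{eq:interp}
\int\varpi|\dev_x^jW|^2\leq\varepsilon\int\varpi|\dev_x^sW|^2+C\varepsilon^{-j/(s-j)}\int\varpi W^2
\end{equation}
for $0<j<s$ and $0<\varepsilon\leq1$. For $C_0$ large it follows that
\[
\cE=\int\omega\Big(\sum_{j=0}^na_j|\dev_x^jW|^2+C_0W^2\Big)
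\]
is comparable to $\sum_{j\leq n}\int\omega|\dev_x^jW|^2$.

We differentiate $\cE$ in time. The terms with $\dev_ta_j$ are $O(\cE)$. So is
\[
\frac{d}{dt}\int\omega W^2=2\sum_j\int a_j\,\dev_x^{j+1}(\omega W)\,\dev_x^jW,
\]
after one integration by parts in the term $\omega\,\dev_x^{n+1}W\,\dev_x^nW$. For the remaining terms write
\[
\sum_j(-1)^j\dev_x^j\circ\omega a_j\circ\dev_x^j=\omega S+S_1,\qquad S_1=(-1)^nn\,\omega'\dev_x^{2n-1}+\cdots,
\]
where the coefficients of $S_1$ are linear in $\omega',\omega'',\dots$. These terms equal
\begin{align*}
2\int W_t\,(\omega S+S_1)W&=\int\omega'(SW)^2+2\int SW\,\dev_x(S_1W)\\
&=(2n+1)\int\omega'|\dev_x^{2n}W|^2+\sum_{i\leq2n,\ j<2n}\int c_{ij}\,\dev_x^iW\,\dev_x^jW,
\end{align*}
with $|c_{ij}|\leq C(\sigma+\omega/\ell)$. Since $\omega'=\omega/\ell-\sigma$, the first integral contains the negative term $-(2n+1)\int\sigma|\dev_x^{2n}W|^2$. By \eqref{eq:interp} it absorbs all the other terms with weight $\sigma$, up to $C\int\sigma W^2$. Hence, for any $s>2n$,
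\[
\cE'\leq C\cE+\frac C\ell\sum_{j=1}^{2n}\int\omega|\dev_x^jW|^2\leq C\cE+C\ell^{-s/2n}\int\omega|\dev_x^sW|^2.
\]
The second inequality is \eqref{eq:interp} with $\varepsilon=\ell^{-(s-j)/j}$.

The last term is at most $CR^2\ell^{1-s/2n}$, and $\cE(0)\leq CR^2(\ell e^{-\sqrt R}+R^{1-\lambda})$. Taking $\lambda$ and $s$ large, Gronwall's inequality bounds $\|W(t)\|_{L^2(-1,1)}$ by any prescribed negative power of $R$. Interpolation with the bounds $K_sR$ gives the claim.
\end{proof}
Letting $R\to\infty$ and translating, we see that solutions of \eqref{eq:lin} or \eqref{eq:kdv} with bounded derivatives are determined by their initial data.

\begin{lemma}\label{lem:sob}
Let $W\in C^1([0,\tau],H^\infty(\R))$ solve $W_t=-\dev_x(SW)+G$, and let $s=n+k(2n+1)$ with $k\geq0$. Then
\[
\|W(t)\|_{H^s}\leq C\big(\|W(0)\|_{H^s}+\sup_{t'}\|G(t')\|_{H^s}\big),
\]
where $C$ depends on $s$ and on bounds for finitely many derivatives of the $a_j$. The same holds for periodic functions.
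\end{lemma}
\begin{proof}
For $k=0$ use $\cE$ with $\omega=1$. The computation above gives $\cE'\leq C\cE+C\|G\|_{H^n}^2$. For $k>0$ put $A=-\dev_x\circ S$. Then
\[
(A^kW)_t=A(A^kW)+(A^k)_tW+A^kG.
\]
The operator $(A^k)_t$ has order less than $k(2n+1)$, and $\|W\|_{H^s}$ is comparable to $\|A^kW\|_{H^n}+\|W\|_{H^n}$. The inequality for $k=0$ and Gronwall's inequality conclude the proof.
\end{proof}

\begin{proposition}\label{prop:exist}
Assume that $\sup\|df^{-k}\|$ grows at most polynomially. For every $U_0\in C^\infty(\T^D)$, the equation $U_t=(F_n)_X$ has a unique smooth solution with datum $U_0$ on some interval $[0,\tau]$. If $U_0$ depends smoothly on parameters in a compact box, then $\tau$ can be taken uniform and $U$ is smooth in the parameters.
\end{proposition}
\begin{proof}
Put $\cU_0(x,a)=U_0(x,Y(x,a))$. Each $\dev_x^j\cU_0$ is bounded, being the restriction of $X^jU_0$. Parameters are treated as further components of $a$.

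Fix a smooth $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For an interval $I=[x_1,x_2]$, let $\cU^I$ be the solution given by (K2) with datum $\chi(x-x_1)\chi(x_2-x)\,\cU_0(x,a)$. Set $\cU^\emptyset=0$.

\emph{Step 1: bounds along the orbits.} Write $\|v\|_*=\max_{k\leq4n}\|\dev_x^kv\|_\infty$. Choose $B_0$ with $\|\cU^I(0)\|_*\leq B_0$ for all $I$ and $a$, and let $B=B_0+3$. As long as $\|\cU^I\|_*\leq B$, \eqref{eq:Hs} gives
\begin{equation}\label{eq:crude}
|\dev_x^s\cU^I|\leq K_s(1+|I|)^{1/2},
\end{equation}
with $K_s$ independent of $I$ and $a$. Let $R_j=2^jR_0$, with $R_0\geq4$ to be chosen. We claim that, for some $\tau\in(0,1]$ and all $j\geq0$,
\begin{equation}\label{eq:ind}
\|\cU^I(t)\|_*\leq B_0+2-2^{-j}\qquad\text{if }|I|\leq R_j\text{ and }0\leq t\leq\tau.
\end{equation}
For $j=0$, \eqref{eq:crude} bounds $\|\dev_t\cU^I\|_*$ by a constant $C(R_0)$, so it suffices to take $\tau\leq1/C(R_0)$.

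Assume \eqref{eq:ind} for $j$ and let $|I|\leq R_{j+1}$. Consider any interval $[0,t_1]\subset[0,\tau]$ on which $\|\cU^I\|_*\leq B$. Given $x_0\in\R$, set $I'=I\cap[x_0-R_j/2,x_0+R_j/2]$. The data of $\cU^I$ and $\cU^{I'}$ agree for $|x-x_0|\leq R_j/4$. By \eqref{eq:crude} and Lemma \ref{lem:loc} with $R=R_j/4$,
\begin{equation}\label{eq:step}
|\dev_x^k(\cU^I-\cU^{I'})(t,x_0)|\leq C_k/R_j\qquad(t\leq t_1),
\end{equation}
where $C_k$ does not depend on $R_0$, $j$ or $\tau$. Choose $R_0\geq2\max_{k\leq4n}C_k$. Since $|I'|\leq R_j$, we get $\|\cU^I\|_*\leq B_0+2-2^{-j-1}<B$ on $[0,t_1]$. By continuity this holds on all of $[0,\tau]$, which proves \eqref{eq:ind}.

Now \eqref{eq:step} is valid on $[0,\tau]$ for every $k$, and $\sum_j1/R_j<\infty$. Hence each $\dev_x^k\cU^I$ is bounded on $[0,\tau]\times\R$, uniformly in $I$ and $a$.

\emph{Step 2: bounds across the orbits.} Let $g=f^{-1}$. Differentiating $g^{k+1}=g\circ g^k$ gives
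\[
\dev_a^\beta g^{k+1}=dg(g^k)\,\dev_a^\beta g^k+Q_k\qquad(|\beta|\geq2),
\]
where $Q_k$ is a polynomial, with bounded coefficients, in the derivatives of $g^k$ of orders $1,\dots,|\beta|-1$. Therefore
\[
\dev_a^\beta g^k=\sum_{j<k}dg^{k-1-j}(g^{j+1})\,Q_j.
\]
By induction on $|\beta|$, every derivative of $f^{-k}$ grows at most polynomially. The same argument shows that every derivative of $f^k$ grows at most exponentially. By \eqref{eq:hol}, each $\dev_x^j\dev_a^\beta\cU_0$ is thus bounded by a power of $R$ for $-R-1\leq x\leq\log R+1$ and $R\geq2$.

Write $\cU^R$ for $\cU^I$ with $I=[-R,\log R]$. Lemma \ref{lem:sob}, applied to difference quotients, shows that $\cU^R$ is smooth in $a$ with values in $C([0,\tau],H^\infty)$. The derivative $\dev_a^\beta\cU^R$ solves the equation of that lemma, with $G$ a polynomial in the $x$-derivatives of the $\dev_a^{\beta'}\cU^R$, $|\beta'|<|\beta|$. By Step 1, the constant of the lemma does not depend on $R$. Induction on $|\beta|$ bounds every $H^s$ norm of $\dev_a^\beta\cU^R$ by a power of $R$. Using the equation for the time derivatives, we conclude that every derivative of $\cU^R$ in $(t,x,a)$ is bounded by a power of $R$.

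\emph{Step 3: convergence.} The difference $W=\cU^{2R}-\cU^R$ vanishes initially on $[-R,\log R]$. Fix $L$, and apply Lemma \ref{lem:loc} around each point of $[-L,L]$, with $e^{-L}R$ in place of $R$. It gives $|W|=O(R^{-m})$ for every $m$, uniformly for $|x|\leq L$. On a compact box in $(t,x,a)$ we have
\[
\|W\|_{C^k}\leq C\|W\|_{C^0}^{1/2}\|W\|_{C^{2k}}^{1/2}.
\]
By Step 2, $\|W\|_{C^k}=O(R^{-m})$ for all $k$ and $m$. Along $R=2^j$, therefore, $\cU^R$ converges in $C^\infty_{\mathrm{loc}}$ to a function $\cU$. For each $a$ this limit solves \eqref{eq:kdv} with datum $\cU_0(\cdot,a)$ and has bounded derivatives.

Uniqueness on the line and \eqref{eq:hol} give $\cU(t,x+1,a)=\cU(t,x,f(a))$ and $\cU(t,x,a+k)=\cU(t,x,a)$. Thus \eqref{eq:leaf} defines a smooth solution $U$ on $[0,\tau]\times\T^D$. It is unique because its restriction to each orbit is.
\end{proof}

For small $t$ the map \eqref{eq:Psi} is a diffeomorphism, so Propositions \ref{prop:conj} and \ref{prop:exist} prove the first half of (b). The deformed hierarchy is invariant under the reflection
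\begin{equation}\label{eq:refl}
(t,x,y)\mapsto(-t,-x,-y),
\end{equation}
which replaces $f$ by a conjugate of $f^{-1}$. Polynomial growth of $df^k$ therefore gives a solution for negative time. The two solutions join smoothly at $t=0$, because the equation determines all time derivatives there.

\begin{proposition}\label{prop:comm}
If $\sup\|df^k\|$ grows at most polynomially as $k\to\pm\infty$, the first $m$ deformed flows have a joint smooth solution $u(t_1,\dots,t_m)$ with datum $u_0$, defined near $t=0$.
\end{proposition}
\begin{proof}
Suppose that $U(t_1,\dots,t_{m-1})$ solves $U_{t_i}=(F_i)_X$ for $i<m$. Use it as the datum for the $m$-th flow, with $t_1,\dots,t_{m-1}$ as parameters. The KdV flows commute, so $W=U_{t_i}-(F_i)_X$ solves the linearized $m$-th equation on every orbit. It vanishes at $t_m=0$, hence identically, by Lemma \ref{lem:loc} and its reflection. By induction we obtain a joint solution $U$.

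Let $J_{i\alpha}$ be the current of $\rho_\alpha$ for the $i$-th flow. As in \cite{cz}, $\dev_{t_i}J_{j\alpha}=\dev_{t_j}J_{i\alpha}$: the difference is a differential polynomial which has zero $x$-derivative and vanishes at $u=0$. So there are functions $\phi^\alpha$ with $\dev_{t_i}\phi^\alpha=(J_{i\alpha})_X$ and $\phi^\alpha|_{t=0}=0$. They satisfy $X\phi^\alpha=\rho_\alpha(U)-\rho_\alpha(u_0)$. The second half of the proof of Proposition \ref{prop:conj}, with $\Psi=(x,y+\phi)$, now applies to each time.
\end{proof}
This completes the proof of (b).

\section{Growth of the holonomy}\label{sec:growth}
For $D=2$ the holonomy is an orientation-preserving diffeomorphism of the circle. Polterovich and Sodin \cite{ps} proved that the derivatives of the iterates of an interval diffeomorphism grow either exponentially or at most quadratically. Watanabe \cite{wat} applied their method to the closest returns of a circle diffeomorphism. We need a one-sided variant of these estimates, and include its proof.

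\begin{lemma}\label{lem:quad}
Let $K\geq2$, and let $\varphi$ be a $C^2$ function on an interval $\Delta$ with $K^{-1}\leq\varphi'\leq K$ and $|\varphi''|\leq K$. Assume that $\varphi'\leq1$ at every fixed point. Suppose that the points $z_j=\varphi^j(z_0)$, $0\leq j\leq b$, lie in $\Delta$ at distance at least $1/K$ from its ends, and that $|z_b-z_0|\leq K$. Then $(\varphi^b)'(z_0)\leq C(K)\,b^2$ for $b\geq1$.
\end{lemma}
\begin{proof}
We may assume that $z_0$ is not fixed. The sequence $z_j$ is monotone, so the numbers $d_j=|z_{j+1}-z_j|$ satisfy $\sum_{j<b}d_j\leq K$.

Suppose that $c=\varphi'(z_j)-1>0$. For $|z-z_j|\leq c/K^2$, the function $\varphi(z)-z$ has derivative at least $c/2$. By hypothesis it has no zero on this interval, although it increases by at least $c^2/(2K^2)$ on each half. Hence $d_j\geq c^2/(2K^2)$. In all cases, then, $\varphi'(z_j)\leq1+K\sqrt{2d_j}$.

For $j\leq b-2$ we have $d_{j+1}=\varphi'(s_j)d_j$ with $|s_j-z_j|\leq d_j$. Thus $d_{j+1}\leq(1+C\sqrt{d_j})\,d_j$, which implies $d_{j+1}^{-1/2}\geq d_j^{-1/2}-C$. Summing, $d_{b-1}/d_0\leq(1+Cb\sqrt K)^2$. Finally $\varphi'(z_j)\leq e^{K^2d_j}\varphi'(s_j)$, so $(\varphi^b)'(z_0)\leq Ke^{K^3}d_{b-1}/d_0$.
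\end{proof}

\begin{proposition}\label{prop:poly}
Let $D=2$. If $X$ has no contracting closed orbit, then $\Gamma(m)=\max(f^{-m})'$ grows at most polynomially as $m\to+\infty$.
\end{proposition}
\begin{proof}
Let $g$ be the lift of $f^{-1}$. If its rotation number is $r/p$ in lowest terms, apply Lemma \ref{lem:quad} to $\varphi=g^p-r$ on $\R$. Its fixed points have $\varphi'\leq1$, and each orbit stays in an interval of length at most $1$. Hence $\Gamma(m)\leq Cm^2$.

Suppose that the rotation number is irrational, with partial quotients $c_k$ and convergents $p_k/q_k$. Put $g_k=g^{q_k}-p_k$. We recall the following facts \cite[Ch.~I]{dmvs}, in which $k\geq1$.
\begin{itemize}
\item[(i)] $|\log g_{k-1}'|\leq C$, uniformly in $k$ (Denjoy's inequality).
\item[(ii)] If $I$ has endpoints $z$ and $g_{k-1}(z)$, then $\sum_{i<q_k}|g^i(I)|\leq1$.
\item[(iii)] The points $g_k^j(z)$, $0\leq j\leq c_{k+1}$, lie between $z$ and $g_{k-1}^{-1}(z)$.
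\end{itemize}
Let $\Delta$ have endpoints $g_{k-1}^{-2}(z)$ and $g_{k-1}(z)$. It consists of three intervals as in (ii). Their lengths are comparable by (i), and the middle one contains the points in (iii). Since $\sum_{i<q_k}|g^i(\Delta)|\leq3$, the maps $g^i$, $i<q_k$, have uniformly bounded distortion on $\Delta$. Hence, on $\Delta$,
\[
|(\log g_k')'|\leq C\sum_{i<q_k}(g^i)'\leq C\sum_{i<q_k}\frac{|g^i(\Delta)|}{|\Delta|}\leq\frac{C}{|\Delta|}.
\]
After $\Delta$ is rescaled to unit length, Lemma \ref{lem:quad} applies to $g_k$ with $K$ independent of $k$ and $z$. Therefore $\Gamma(bq_k)\leq Cb^2$ for $1\leq b\leq c_{k+1}$. Enlarging $C$, this also holds for $k=0$.

If $q_k\leq m<q_{k+1}$, successive division gives $m=\sum_{i\leq k}b_iq_i$ with $0\leq b_i\leq c_{i+1}$ and $b_k\leq m/q_k$. As $\Gamma$ is submultiplicative and $c_1\cdots c_k\leq q_k$,
\[
\Gamma(m)\leq C^{k+1}(m/q_k)^2(c_1\cdots c_k)^2\leq C^{k+1}m^2.
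\]
Since $q_k\geq2^{(k-1)/2}$, the factor $C^{k+1}$ is bounded by a constant times a power of $m$.
\end{proof}

\section{Obstruction to solvability}\label{sec:obstr}
Along a contracting closed orbit, a transverse derivative of the solution satisfies a backward parabolic equation. Hidden parabolic terms and degenerate dispersion are known causes of ill-posedness for other dispersive equations \cite{tsu,roy,jo}. Here the parabolic coefficient is determined by a multiplier, which is conserved. We measure its effect with the logarithmic convexity method of Agmon and Nirenberg \cite{an}.

\begin{lemma}\label{lem:back}
Let the $a_j$ be real, $p$-periodic in $x$ and of class $C^{2n}$ on $[0,\tau]\times\R$, and let $|\mu|=e^{-\kappa p}$ with $\kappa>0$. There is $c>0$ with the following property for all large $\xi$. Let $V\in C^{3n+1}$ be a complex solution of \eqref{eq:lin} with $V(t,x+p)=\mu V(t,x)$, and put $w=e^{\kappa x}V$. If $w(0,x)$ is a nonzero multiple of $e^{i\xi x}$ or of $\cos\xi x$, then
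\[
\max_{t\leq\tau}\|w(t)\|\geq e^{c\xi^2}\|w(0)\|,
\]
where $\|\cdot\|$ is the norm of $L^2(0,p)$.
\end{lemma}
\begin{proof}
Translation by $p$ multiplies $w$ by a number of modulus $1$, so integration by parts produces no boundary terms. With $\cA=(-1)^n\dev_x^{2n}$ and $\theta=(2n+1)\kappa$, the equation becomes
\[
w_t=(-1)^{n+1}\dev_x^{2n+1}w+\theta\cA w+Qw,
\]
where $Q$ has order at most $2n-1$. Put $E=\|w\|^2$ and $\Lambda=\|\dev_x^nw\|^2/E$, so that $\Lambda(0)=\xi^{2n}$. Since $|\langle w,Qw\rangle|\leq C\|w\|_{H^n}\|w\|_{H^{n-1}}$, interpolation gives
\begin{equation}\label{eq:E}
E'\geq(\theta\Lambda-C)E.
\end{equation}
In particular $E$ stays positive.

Let $r=\|(\cA-\Lambda)w\|$. The operator $\dev_x^{2n+1}$ is skew-adjoint and commutes with $\cA$, and $(\cA-\Lambda)w$ is orthogonal to $w$. Hence
\[
\tfrac12E\Lambda'=\Re\langle(\cA-\Lambda)w,w_t\rangle\geq\theta r^2-r\|Qw\|\geq\frac\theta2r^2-\frac{\|Qw\|^2}{2\theta}.
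\]
We have $\|\cA w\|\leq r+\Lambda\|w\|$. Interpolation and Young's inequality therefore give
\[
\|Qw\|^2\leq C\big(\|\cA w\|^{2-1/n}\|w\|^{1/n}+E\big)\leq\theta^2r^2+C(1+\Lambda)^{2-1/n}E.
\]
It follows that $\Lambda'\geq-C(1+\Lambda)^{2-1/n}$. Thus $\Lambda\geq\xi^{2n}/2$ up to the time $c'\xi^{2-2n}$, for a small constant $c'\leq\tau$. Integrating \eqref{eq:E} up to this time proves the claim.
\end{proof}

For $M\in\mathbb N$, let $\cS_M$ be the set of smooth data having a solution on $[0,1/M]$ whose derivatives up to order $8n-1$ are bounded by $M$ and $M$-Lipschitz. By the Arzel\`a--Ascoli theorem $\cS_M$ is closed in $C^\infty(\T^D)$. A datum outside $\bigcup_M\cS_M$ has no forward solution.

The currents have order $2n$. The first half of the proof of Proposition \ref{prop:conj} therefore applies to these solutions. It gives $U\in C^{6n-1}$, with $|\nabla_yU|$ bounded in terms of $M$.

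\begin{proposition}\label{prop:pert}
Let $u_0\in\cS_M$ have a contracting closed orbit $\gamma$. There are data $u_m\to u_0$ in $C^\infty$, equal to $u_0$ on $\gamma$, such that $u_m\notin\cS_M$ for all large $m$. If $D=2$ and $\rho=u$, one can take $u_m=u_0^{\Theta_m}$ with $\Theta_m\to\mathrm{id}$ in $\mathcal G$.
\end{proposition}
\begin{proof}
Write the orbit as $\gamma(x)=Y(x,a_0)$, with minimal period $p$. Let $df^p(a_0)v=\mu v$, where $v\neq0$ and $|\mu|=e^{-\kappa p}<1$. Take $v$ real if $\mu$ is real. Put
\[
Z(x)=\dev_aY(x,a_0)\,v,\qquad V(t,x)=\dev_a\cU(t,x,a_0)\,v.
\]
By \eqref{eq:hol}, translation by $p$ multiplies both by $\mu$. The function $\cU(t,x,a_0)$ is a $p$-periodic solution of \eqref{eq:kdv}, and $V$ solves the linearized equation at this solution. Evaluating $u_0$ along $\gamma$, we have
\[
V(0,\cdot)=\nabla_yu_0\cdot Z,\qquad Z'=\rho'(u_0)\,V(0,\cdot).
\]

Let $\xi_m=(\arg\mu+2\pi m)/p$ and $\zeta_m(x)=e^{-m}e^{(i\xi_m-\kappa)x}$. If $\mu$ is real, replace $\zeta_m$ by its real part. Define
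\[
Z_m(x)=Z(x)-\int_x^\infty\rho'(u_0)\,\zeta_m\,dx'.
\]
Then $\zeta_m$ and $Z_m$ also have multiplier $\mu$, and $\zeta_m\to0$ and $Z_m\to Z$ in $C^\infty_{\mathrm{loc}}$. We look for a real covector $\eta_m(x)$ such that
\begin{equation}\label{eq:eta}
(\nabla_yu_0+\eta_m)\cdot Z_m=V(0,\cdot)+\zeta_m.
\end{equation}
If $\mu$ is real, this is one real equation, and $Z$ never vanishes. Otherwise it is a pair of real equations, and the real and imaginary parts of $Z$ are independent at every $x$. In both cases the system has full rank for large $m$. Let $\eta_m$ be its solution of least norm. It is smooth and tends to $0$ in $C^\infty$. It is also $p$-periodic, since translation by $p$ multiplies \eqref{eq:eta} by $\mu$.

Let $\chi_0$ be a cutoff equal to $1$ near $0$, with support so small that
\[
u_m=u_0+\chi_0(y-\gamma(x))\;\eta_m(x)\cdot(y-\gamma(x))
\]
defines a perturbation in a tubular neighbourhood of $\gamma$ in $\T^D$. Then $u_m=u_0$ on $\gamma$, so $\gamma$ is a closed orbit for $u_m$. By \eqref{eq:eta} and the definition of $Z_m$, the vector $Z_m$ solves the variational equation of this orbit. Hence $\mu$ is again a multiplier, with eigenvector $Z_m(0)$.

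If $D=2$ and $\rho=u$, we may instead take $u_m=u_0^{\Theta_m}$, where $\Theta_m=(x,y+\psi_m)$ and
\[
\psi_m=\chi_0(y-\gamma(x))\,\big(Z_m(x)/Z(x)-1\big)\,(y-\gamma(x)).
\]
This map fixes $\gamma$ pointwise and carries $Z$ to $Z_m$. Again $u_m=u_0$ on $\gamma$, and $\dev_yu_m\,Z_m=Z_m'=V(0,\cdot)+\zeta_m$ there.

Suppose now that $u_m\in\cS_M$, and define $\cU_m$ and $V_m$ from its solution, using the eigenvector $Z_m(0)$. The periodic solutions $\cU_m(t,x,a_0)$ and $\cU(t,x,a_0)$ have the same datum. They coincide by the case $k=0$ of Lemma \ref{lem:sob}, whose proof applies at this regularity. So $V_m-V$ solves an equation \eqref{eq:lin} that does not depend on $m$, with multiplier $\mu$ and datum $\zeta_m$. Lemma \ref{lem:back} gives
\[
\max_{t\leq1/M}\|e^{\kappa x}(V_m-V)(t)\|\geq C^{-1}e^{c\xi_m^2-m},
\]
which tends to infinity. But $V_m=\nabla_yU_m\cdot Z_m$ is bounded on $[0,1/M]\times[0,p]$ independently of $m$. This is impossible for large $m$.
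\end{proof}

\begin{proof}[Proof of parts (c) and (d)]
Consider the closed affine space of data equal to $u_0$ on $\gamma$. Those for which $\gamma$ is contracting form an open subset of it, containing $u_0$. By Proposition \ref{prop:pert}, each $\cS_M$ is nowhere dense in this subset. Baire's theorem gives (c).

Let $D=2$ and $\rho=u$. All the data in a holonomy class have the same multipliers. If there is no contracting closed orbit, Proposition \ref{prop:poly} and (b) give a solution for each of them. If there is no closed orbit at all, Proposition \ref{prop:poly} also applies after the reflection \eqref{eq:refl}, so both hypotheses of (b) hold.

Conversely, suppose that there is a contracting closed orbit. By Proposition \ref{prop:pert}, the closed sets $\{\Theta:u_0^\Theta\in\cS_M\}$ have empty interior in $\mathcal G$. Since $\mathcal G$ is an open subset of a Fr\'echet space, $u_0^\Theta$ has no forward solution for a residual set of $\Theta$.

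It remains to prove the generic statement. The set $\mathcal O$ of data with a contracting closed orbit is open, by the implicit function theorem. We show that it is dense. The rotation number of $u_0+c$ is continuous and nondecreasing in $c$, and strictly increasing where it is irrational \cite[\S11.1]{kh}. So a small change of $c$ makes it rational, say $r/p$. The periodic function $f^p(a)-a-r$ then has a zero at which its derivative is not positive. This gives a closed orbit $\gamma$ whose multiplier $\exp\int_0^p\dev_yu_0\,dx$ is at most $1$. Subtracting $\varepsilon\chi_0(y-\gamma)(y-\gamma)$ from the datum, with $\varepsilon>0$, makes $\gamma$ contracting.

By Proposition \ref{prop:pert}, each $\cS_M$ is nowhere dense in $\mathcal O$, hence in $C^\infty(\T^2)$. Take the union over $M$ and $n$, together with its image under \eqref{eq:refl}. The complement is the required residual set.
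\end{proof}

\begin{example}\textbf{A trigonometric polynomial with no solution.} Let $D=2$, $\rho=u$ and
\[
u_0=\delta\,(2+\cos2\pi x)\sin2\pi y,\qquad\delta>0.
\]
Suppose that a forward solution exists. The circle $y=1/2$ is a closed orbit on which $u_0$ vanishes, so $\cU$ vanishes on it for all $t$. With $\kappa=4\pi\delta$, the functions in the proof of Proposition \ref{prop:pert} satisfy
\[
Z=e^{-\kappa x-\delta\sin2\pi x},\qquad V(0,\cdot)=Z',\qquad V_t=(-1)^{n+1}\dev_x^{2n+1}V.
\]
Expand $V=\sum_kv_k(t)e^{(2\pi ik-\kappa)x}$. The Fourier coefficients of $e^{-\delta\sin2\pi x}$ have moduli $I_{|k|}(\delta)$, where $I_k$ is the modified Bessel function. So $|v_k(0)|\geq\kappa(\delta/2)^k/k!$ for $k\geq0$. Moreover
\[
|v_k(t)|=|v_k(0)|\exp\Big(t\,\Re\big[(-1)^{n+1}(2\pi ik-\kappa)^{2n+1}\big]\Big),
\]
and the real part is asymptotic to $(2n+1)\kappa(2\pi k)^{2n}$. Thus $|v_k(t)|\to\infty$ as $k\to\infty$ for every $t>0$, which is absurd. The orbit $y=0$ excludes negative times in the same way. Hence this datum, however small, has no solution for any flow of the deformed hierarchy.
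\end{example}

\section{Discussion}\label{sec:disc}
The theorem of \cite{cz} provides Lax pairs and commuting symmetries for every deformation. On the torus, whether these define a dynamics depends on the holonomy, an invariant with no counterpart in one dimension. For the $(2+1)$-dimensional KdV--Harry Dym hierarchy the answer is exact on each holonomy class, and it needs no Diophantine condition. Both alternatives are common. Data without solutions are generic, yet for any $u_0$ the family $u_0+c$ attains every irrational rotation number and so contains uncountably many solvable data.

The analytic arguments use only (K1)--(K3), the commutativity of the flows and the reflection \eqref{eq:refl}. Parts (b)--(d) therefore also hold for the deformed mKdV hierarchy of \cite{hl}, for which (K2) follows from \cite{gr}.

The results have three limitations. Existence is local in time, and nothing in our argument prevents $\Psi_t$ from degenerating later. For $D\geq3$ we do not decide the case in which $df^{-k}$ grows faster than any polynomial but no closed orbit is contracting. Finally, the functionals of Proposition \ref{prop:cons} are nonlocal, and the brackets of Proposition \ref{prop:ham} act on the moving-frame field $U$, from which $u$ is recovered by the quadrature \eqref{eq:Psi}. They are not local Hamiltonian structures in the variables $(x,y)$.

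\end{document}
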